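\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Jdim}{\operatorname{Jdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Growth of Jacobi algebras of noncommutative singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Jacobi algebra of a complex power series in finitely many noncommuting variables is finite-dimensional or has linear, cubic, or exponential growth. We also determine the power series of cubic growth, which form six families. To do so, we prove a Golod--Shafarevich inequality that allows a power of one variable to lie below the leading weight, and we analyse the case in which it is asymptotically an equality.
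\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The contraction algebra of a smooth 3-fold flop with one exceptional curve is defined by a single power series in noncommuting variables \cite{DW16,VdB15}. For any such series $f\in\C\langle\!\langle x_1,\ldots,x_d\rangle\!\rangle$, called a \emph{potential}, the \emph{Jacobi algebra} $A=\Jac f$ is the quotient by the closed ideal generated by the cyclic derivatives $\partial_if$. Let $J$ be its radical. Brown and Wemyss \cite{BW25} measure the size of $A$ by
\[
\Jdim A:=\inf\{r\mid \dim A/J^n=O(n^r)\}.
\]
Flops give algebras with $\Jdim A=0$, and crepant contractions of a divisor to a curve give algebras with $\Jdim A=1$. The problem from which their noncommutative singularity theory starts is to find, for each finite $\nu$, the potentials that realise all Jacobi algebras of dimension $\nu$; see \cite[Problem~1.1]{BW25}.

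Much is now known for $\nu\le1$. Normal forms of types $\mathsf A$ and $\mathsf D$ are given in \cite{BW25}. The contraction algebra determines the singularity underlying a smooth flop \cite{JKM24}, and the contraction algebras of smooth flops with one curve are classified in \cite{BW26}. The type $\mathsf E$ case of the conjecture that small Jacobi algebras come from geometry is the subject of \cite{Bi26}. Wang \cite{Wa26} sorts contraction algebras into finite, tame and wild type by inspecting a few radical layers. For $\nu>1$ there are lower bounds of Golod--Shafarevich type, due to Iyudu and Smoktunowicz \cite{ISm19} and to Iyudu and Shkarin \cite{IS18}; see also the appendix of \cite{BW25}. There are also classifications of graded algebras \cite{ATV90,St96,St97,IS18}.

These results leave open which dimensions occur. Indeed, it is pointed out in \cite[Section~2.3]{BW24} that no analogue of Bergman's gap theorem is known for $\Jdim$, even among Jacobi algebras. We show that the only finite values are $0$, $1$ and $3$, and that every other Jacobi algebra grows exponentially. As with the trichotomy in \cite{Wa26}, a bounded amount of low-order data decides between growth that is at most linear, cubic, and exponential.

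The first obstacle is that the terms of lowest order do not control the growth. The Jacobi algebra of $x^3+y^4+(x+y)^n$ has dimension at most $1$ for $n=5,6$, dimension $3$ for $n=7$, and exponential growth for $n\ge8$. No weighting of the usual Golod--Shafarevich inequality sees this threshold. We prove a version relative to $\C[z]/(z^m)$ which does.

The second obstacle is that these inequalities give only a cubic lower bound in the borderline cases. When the leading form is degenerate, we must prove exponential growth whatever the higher terms are, although higher terms can make the algebra smaller. We show that subexponential growth forces the Hessian complex of the leading form to be exact on $\gr A$ outside subspaces of density zero. For each degenerate form this contradicts elementary rank inequalities. Measuring subspaces by an asymptotic density is an idea familiar from the theory of amenable algebras \cite{El03}.

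Finally, three of the families of cubic growth are not governed by a regular leading form. We bound their growth by constructing central elements, in two families on an auxiliary algebra of operators.

The six families are listed below. We put $u=xy$ and $v=xy^2$. The dots stand for arbitrary terms of weight greater than $D$, which in (P5) and (P6) are required to be words in $u$ and $v$. Nondegenerate forms are defined in Subsection~\ref{ss:regular}.
{\small
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c|c|l}
&\text{potential}&\text{weights}&D&\text{condition}\\ \hline
\mathrm{(P1)}&f_3(x,y,z)+\cdots&(1,1,1)&3&f_3\text{ a nondegenerate cubic}\\
\mathrm{(P2)}&f_4(x,y)+\cdots&(1,1)&4&f_4\text{ a nondegenerate quartic}\\
\mathrm{(P3)}&\frac13x^3+\frac\alpha2xyxy+\beta xy^4+\frac\gamma6y^6+\cdots&(2,1)&6&(\ast)\\
\mathrm{(P4)}&\frac13x^3+y^5+\beta xy^4+\cdots&(1,1)&5&\beta\ne0\\
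\mathrm{(P5)}&\frac13x^3+\frac14y^4+\frac{c_0}2v^2+c_1u^2v+\frac{c_2}4u^4+\cdots&(0,1)&4&c_1\ne0\text{ or }c_0c_2\ne0\\
\mathrm{(P6)}&\frac13x^3+\frac14y^4+\kappa(u,v)+\cdots&(1,0)&3&\kappa\text{ not a cube}
\end{array}
\]}
In (P6), $\kappa$ is a cubic form in which $u^3$ has nonzero coefficient. The condition in (P3) is
\begin{equation*}\tag{$\ast$}
(\alpha,\beta,\gamma)\text{ is not of the form }(0,0,\gamma),\ (\alpha,0,0)\text{ or }(\alpha,-\alpha^2,2\alpha^3).
\end{equation*}
By the Splitting Lemma of \cite{BW25}, every nonzero Jacobi algebra other than $\C$ comes from a potential with no terms of degree less than three. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a potential in $d$ variables with no terms of degree less than three, and let $A=\Jac f$. Then either $\Jdim A\in\{0,1,3\}$, or $A$ has exponential growth. More precisely, the following hold up to a change of variables.
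\begin{enumerate}
\item \textbf{One variable.} If $d=1$, then $\Jdim A\le1$.
\item \textbf{Two variables.} If $d=2$, then $\Jdim A\le1$ if $f$ is as in Proposition~\ref{prop:small}, and $\Jdim A=3$ if $f$ belongs to one of \textup{(P2)--(P6)}. In all other cases $A$ has exponential growth.
\item \textbf{Three variables.} If $d=3$, then $\Jdim A=3$ if $f$ belongs to \textup{(P1)}, and $A$ has exponential growth otherwise.
\item \textbf{Four or more variables.} If $d\ge4$, then $A$ has exponential growth.
\end{enumerate}
\end{theorem}

Thus the six families realise every Jacobi algebra of finite dimension $\nu>1$. We do not decide when two members of a family have isomorphic Jacobi algebras. We claim no novelty for the description of the range $\nu\le1$, which belongs to the work cited above and is included to make the case division complete.

\begin{corollary}\label{cor:main}
Let $f$ be as in Theorem~\ref{thm:main}.
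\begin{enumerate}
\item The terms of $f$ of degree at most $9$ determine whether the growth of $\Jac f$ is at most linear, cubic, or exponential. The bound $9$ is sharp.
\item If $\Jac f$ is left noetherian, then $d\le3$ and $\Jdim\Jac f\in\{0,1,3\}$.
\end{enumerate}
\end{corollary}

Section~\ref{sec:prelim} introduces weighted potentials and states the results on graded algebras that we use. Section~\ref{sec:GS} proves the inequality and studies its borderline case. Sections~\ref{sec:cubic} and~\ref{sec:exp} treat the potentials of cubic and of exponential growth. Section~\ref{sec:rest} deals with the remaining potentials and completes the proofs. The leading algebra of (P3) is studied in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}
We work over $\C$, and modules are left modules. Potentials are taken up to cyclic permutation of words. We write $O(n)$ for terms of degree at least $n$, and $f_n$ for the part of $f$ of degree $n$. All potentials lie in $O(3)$. An automorphism of the power series ring does not change the Jacobi algebra up to isomorphism. Every potential satisfies
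\begin{equation}\label{eq:cyc}
\textstyle\sum_i[x_i,\partial_if]=0.
\end{equation}
We say that $A$ has \emph{exponential growth} if $\limsup(\dim A/J^n)^{1/n}>1$. A graded algebra $M$ has \emph{growth at most $r$} if $\dim M_{\le n}=O(n^r)$.

\begin{lemma}\label{lem:semi}
Consider a family of potentials depending polynomially on finitely many parameters. If the Jacobi algebra of the general member has exponential growth, then so does that of every member.
\end{lemma}
\begin{proof}
Each $\dim A/J^n$ is upper semicontinuous, so a very general member minimises all of these numbers at once.
\end{proof}

\subsection{Weighted potentials}\label{ss:weights}
Give each $x_i$ an integer weight $w_i\ge0$, and let $F^n$ be the ideal of series all of whose terms have weight at least $n$. A \emph{weighted potential} consists of weights, an integer $D$, and a potential $f$ of one of two kinds.
\begin{itemize}
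\item \emph{The free case.} All weights are positive and $f=g\in F^D$. We put $m=1$ and $\ell=0$.
\item \emph{The relative case.} There are two variables $z,\xi$, of weights $a\ge0$ and $b>0$, and $f=\frac1{m+1}z^{m+1}+g$, where $m\ge2$, $g\in F^D$ and $\ell:=D-(m+1)a\ge2$.
\end{itemize}
Let $g_0$ be the part of $g$ of weight $D$. Filter $A=\Jac f$ by the images of the $F^n$, let $G=\gr A$, and let $H(t)$ be the Hilbert series of $G$. We have $J^{mn}\subseteq F^nA$ and $F^{nw}A\subseteq J^n$ for $w=\max w_i$. Hence the growth of $A$ may be computed from $G$.

The algebra $G$ is a quotient of the \emph{leading algebra} $M$, which in the two cases is
\[
\C\langle x_1,\ldots,x_d\rangle/(\partial_1g_0,\ldots,\partial_dg_0)
\qquad\text{and}\qquad
\C\langle z,\xi\rangle/(z^m,\partial_\xi g_0).
\]
The \emph{Hessian} of $g_0$ is the matrix $(\eta_{ij})$ with $\partial_ig_0=\sum_j\eta_{ij}x_j=\sum_jx_j\eta_{ji}$. In the relative case we put $\eta=\eta_{\xi\xi}$ and $\psi=\partial_zg_0$. By \eqref{eq:cyc}, $\psi$ commutes with $z$ in $M$.

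Write $[m]=1+t^a+\cdots+t^{(m-1)a}$, and define $p(t)$ in the two cases to be
\[
1-\sum_it^{w_i}+\sum_it^{D-w_i}-t^D
\qquad\text{and}\qquad
\frac{1-t^{D+(m-1)a}}{[m]}-t^b+t^{D-b}.
\]
We call a weighted potential \emph{critical} if its data appear in the following table. In each row $p$ has a zero of order three at $t=1$.
\[
\begin{array}{l|l|l}
\text{data}&p(t)&\text{examples}\\ \hline
\text{free},\ d=3,\ D=w_1+w_2+w_3&(1-t^{w_1})(1-t^{w_2})(1-t^{w_3})&\mathrm{(P1)}\\
\text{free},\ d=2,\ D=2w_1+2w_2&(1-t^{w_1})(1-t^{w_2})(1-t^{w_1+w_2})&\mathrm{(P2)},\mathrm{(P3)}\\
(m,a,b,D)=(2,1,1,5)&(1-t)^2(1-t^3)&\mathrm{(P4)},\ z=x\\
(m,a,b,D)=(2,0,1,4)&(1-t)^2(1-t^2)/2&\mathrm{(P5)},\ z=x\\
(m,a,b,D)=(3,0,1,3)&(1-t)^3/3&\mathrm{(P6)},\ z=y
\end{array}
\]
A potential has \emph{shape} (P$i$) if it has the form listed in the introduction, whether or not it satisfies the condition in the last column there.

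\subsection{Regular algebras}\label{ss:regular}
Identify a homogeneous potential with a cyclically invariant multilinear form $w$ on the dual of the span of the variables. A cubic in three variables is \emph{nondegenerate} if $w(e,-,-)$ has rank at least two for all $e\ne0$. A quartic in two variables is \emph{nondegenerate} if $w(e,e',-,-)\ne0$ for all $e,e'\ne0$. We use the following published results.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorem~1]{ATV90}} The graded algebra defined by the cyclic derivatives of a nondegenerate cubic or quartic is Artin--Schelter regular of dimension three. Its Hilbert series is $1/p(t)$.
\item \textup{\cite{St96,St97}} An Artin--Schelter regular algebra of dimension three, with generators of arbitrary positive degrees, is a noetherian domain.
\item \textup{\cite{CBH98,EOR07}} For $(i,j,k)=(2,4,4)$ or $(2,3,6)$, the algebra $\C\langle x,y\rangle/(x^i,y^j,(x+y)^k)$ is the corner at the branch vertex of the preprojective algebra of type $\widetilde{\mathsf E}_7$ or $\widetilde{\mathsf E}_8$. It has growth at most $2$.
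\item \textup{\cite{BW25}} We have $\Jdim\Jac(x^3+xy^3)=1$.
\end{enumerate}
\end{proposition}

The leading algebra $M(\alpha,\beta,\gamma)$ of (P3) has generators $x,y$ of degrees $2,1$ and relations
\[
\rho_1=x^2+\alpha yxy+\beta y^4,\qquad
\rho_2=\alpha xyx+\beta(xy^3+yxy^2+y^2xy+y^3x)+\gamma y^5 .
\]
Algebras with these degrees belong to Stephenson's classification. We need the exact range of regularity in the above coordinates, and we prove it in Appendix~\ref{app}.

\begin{proposition}\label{prop:P3}
Assume $(\ast)$. Then $M=M(\alpha,\beta,\gamma)$ is a domain with Hilbert series $1/(1-t)(1-t^2)(1-t^3)$. In particular, every proper graded quotient algebra of $M$ has growth at most $2$.

In $L=M/My$ we have $x^2=0$, and $L_5$ is spanned by $xyx$ and $y^3x$, subject only to $\alpha xyx+\beta y^3x=0$. The space $L_6=\C xy^2x\oplus yL_5$ has dimension two.
\end{proposition}

\subsection{Main strategy}
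The proof of Theorem~\ref{thm:main} has three steps.
\begin{itemize}
\item \textbf{Step 1: bound the growth from below.} A critical potential has at least cubic growth. If its growth is not exponential, then $G$ satisfies exactness conditions which involve only $g_0$.
\item \textbf{Step 2: settle the six shapes.} If the listed condition holds, then the leading algebra has growth at most $3$. If it fails, then the exactness conditions are contradictory.
\item \textbf{Step 3: treat the remaining potentials.} In two or three variables, a potential which cannot be brought to one of the six shapes has at most linear growth.
\end{itemize}

\section{Lower bounds for weighted potentials}\label{sec:GS}
In this section $f$ is a weighted potential, and we assume that $A$ does not have exponential growth. Thus $H=H(t)$ is finite for $0<t<1$. For such $t$ and a graded vector space $V$, put $|V|=\sum_n\dim V_n\,t^n$. Let $D_0=D-\ell$, so that $f\in F^{D_0}$.

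\subsection{The inequality}
Consider the graded space
\[
\cX=\bigoplus_{n\ge0}A/F^{n+1}A,\qquad |\cX|=\frac{H}{1-t}.
\]
An element of $F^k$ acts on $\cX$ as an operator of degree $k$; in particular $x_i$ acts with degree $w_i$. The projections define a surjective operator $\sigma$ of degree $-1$ which commutes with the $x_i$. Put $\cX_r=\ker\sigma^r$. Then $\cX_1=G$, and $\sigma^r$ identifies $\cX/\cX_r$ with $\cX$. In the relative case $z^m=-\sigma^\ell\partial_zg$. We write $\soc$ for the common kernel of the $x_i$.

Let $T$ be a finite-dimensional filtered $A$-module. Its Rees module $\widetilde T=\bigoplus_{n\in\mathbb Z}F^nT$ carries the same operators and is free over $\C[\sigma]$. For a subquotient $\cY$ of $\cX$, put
\[
B(\cY)=\Hom_{\C[\sigma]}(\widetilde T,\cY),\qquad\text{so that}\qquad
|B(\cY)|=\varepsilon|\cY|,\quad \varepsilon:=\sum_n\dim(\gr_nT)\,t^{-n}.
\]
The variables act on $B(\cY)$ from both sides, and we have the standard complex
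\begin{equation}\label{eq:complex}
B(\cY)\xrightarrow{\ \iota\ }B(\cY)^d\xrightarrow{\ \varphi\ }B(\cY)^d\xrightarrow{\ \pi\ }B(\cY).
\end{equation}
Here $\iota(h)=([x_i,h])_i$ and $\pi((h_i))=\sum_i[x_i,h_i]$. The $j$th component of $\varphi((h_i))$ is the sum of the elements $r h_i r'$ over all ways of writing a term of $\partial_jf$ as $rx_ir'$. Each term of $\partial_jf$ is multiplied by the power of $\sigma$ which brings its degree to $D_0-w_j$. In particular, all terms coming from $g$ are divisible by $\sigma^\ell$. We shift the gradings so that the maps have degree zero. The series of the four terms are then $|B(\cY)|$ times $1$, $\sum t^{-w_i}$, $\sum t^{w_i-D_0}$ and $t^{-D_0}$.

Let $Z(\cY)=\ker\varphi$ and $\chi(\cY)=|Z(\cY)|-|B(\cY)|$. Define
\[
e=t^{-D_0}\,\frac{pH-1}{1-t},\qquad
e_0=\Bigl(t^{-b}-\frac{t^{(m-1)a}}{[m]}\Bigr)|\cX_\ell|,
\]
with $e_0=0$ in the free case.

\begin{lemma}\label{lem:euler}
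We have $\chi(\cX)=\varepsilon(e_0+e)$ and $\chi(\cX_\ell)\ge\varepsilon e_0$.
\end{lemma}
\begin{proof}
Let $B=T^*\otimes A$, with the tensor product filtration. Then $B(\cX)_n=B/F^{n+1}B$. The presentation of $A$ gives the beginning of a projective bimodule resolution of $A$. Tensoring it with $T^*$, and using the symmetry of second cyclic derivatives, we obtain an exact sequence
\[
B^d\xrightarrow{\varphi}B^d\xrightarrow{\pi}B\longrightarrow T^*\longrightarrow0 .
\]
The last two maps are strict for the filtrations, since the letters of a word can be moved across the tensor sign one at a time. Hence the sequence stays exact modulo each step of the filtration. So for $\cY=\cX$ we have $\ker\pi=\operatorname{im}\varphi$, and $\operatorname{coker}\pi$ has series $\varepsilon t^{-D_0}/(1-t)$. This gives
\[
\chi(\cX)=\varepsilon t^{-D_0}\frac{p_0H-1}{1-t},\qquad p_0:=1-\sum t^{w_i}+\sum t^{D_0-w_i}-t^{D_0}.
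\]
In the free case $p_0=p$ and $\cX_\ell=0$, and we are done. In the relative case the first claim follows from the identity $p_0=p+t^{D_0}(1-t^\ell)(t^{-b}-t^{(m-1)a}/[m])$.

For the second claim, let $z_1,z_2$ be left and right multiplication by $z$ on $N=B(\cX_\ell)$. They commute, and $z_1^m=z_2^m=0$ because $\sigma^\ell N=0$. On $N^2$ the map $\varphi$ is $(h_z,h_\xi)\mapsto(\omega_1h_z,0)$, where
\[
\omega_\lambda=\sum_{i=0}^{m-1}\lambda^iz_1^{m-1-i}z_2^i=\prod_{i=1}^{m-1}(z_1-\zeta^i\lambda z_2)
\]
and $\zeta$ is a primitive $m$th root of unity. Choose $\lambda$ very general, so that in every degree each $\omega_{\zeta^j\lambda}$ has rank at least that of $\omega_1$. Let $\theta$ act on $N^m$ by sending the $j$th summand to the next one, cyclically, by $z_1-\zeta^j\lambda z_2$. Then $\theta^m=0$, and the components of $\theta^{m-1}$ are the $\omega_{\zeta^j\lambda}$. Counting Jordan blocks of size $m$ gives $[m]\,|N^m/\ker\theta^{m-1}|\le m|N|$. Therefore $|N/\ker\omega_1|\le|N|/[m]$, and
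\[
\chi(\cX_\ell)\ge\bigl(t^{-a}+t^{-b}-1-t^{-a}/[m]\bigr)|N|=\varepsilon e_0.\qedhere
\]
\end{proof}

Let $\overline Z\cong Z(\cX)/Z(\cX_\ell)$ be the image of $Z(\cX)$ in $B(\cX/\cX_\ell)^d$. By the lemma,
\begin{equation}\label{eq:Zbar}
\iota B(\cX/\cX_\ell)\subseteq\overline Z,\qquad |\overline Z|\le|B(\cX/\cX_\ell)|+\varepsilon e .
\end{equation}
If $T=A/F^nA$, then $\widetilde T$ is generated by $1$, and an element of $\ker\iota$ is determined by its value there. For such $T$ and every $\cY$ we therefore have
\begin{equation}\label{eq:hom}
|\ker\iota|\le|\cX| .
\end{equation}

\begin{proposition}\label{prop:GS}
Suppose that $p(t)\le C(1-t)^3$ for some $C$ and all $t<1$ near $1$. Then $pH\ge1$ for $0<t<1$. In particular, a critical potential has $\Jdim A\ge3$.
\end{proposition}
\begin{proof}
For $T=A/F^nA$, \eqref{eq:Zbar} and \eqref{eq:hom} give $\varepsilon e\ge-|\cX|$. If $A$ were finite-dimensional, we could take $T=A$ and obtain $(1-pH(t))H(t^{-1})\le H(t)$. This fails near $t=1$, because $H$ is a nonconstant polynomial with nonnegative coefficients. Hence $\varepsilon\to\infty$ as $n\to\infty$, and $e\ge0$.
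\end{proof}

\subsection{The borderline case}
For the rest of the section $f$ is critical. Fix an ultrafilter on $(0,1)$ converging to $1$. The \emph{density} of a graded space $V$ is the limit $\delta(V)$ of $|V|/H$ along this ultrafilter. It is additive on exact sequences and invariant under shifts, and $\delta(G)=1$. Finite-dimensional spaces have density zero. The \emph{rank} $\rk$ of a homogeneous operator is the density of its image.

We work in the quotient of the category of graded spaces of finite density by those of density zero. Thus equalities and inclusions between subspaces of $G^k$ or $\cX_r^k$ are meant up to density zero, and we argue with elements as in any abelian category. For example, $G=\sum_ix_iG$.

\begin{lemma}\label{lem:socle}
Assume, in the relative case, that $\rk z^{m-1}>0$ on $G$. Then $\delta(\soc\cX)=0$.
\end{lemma}
\begin{proof}
Put $\Sigma=\soc(\cX/\cX_\ell)$, which is a shift of $\soc\cX$. Fix $n\ge1$ and let $T=A/F^nA$. Let $r_n=\dim G_n$ in the free case and $r_n=\dim z^{m-1}G_n$ in the relative case. We use $\Sigma$ to construct elements of $\overline Z$.

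Choose an $r_n$-dimensional space $\Lambda$ of functionals on $A/F^{n+1}A$ which restricts injectively to $G_n$. In the relative case we require that $\Lambda$ vanish on $zF^{n-a-\ell+1}A$. This is possible: since $z^m\in F^{D-a}A$, the intersection of this subspace with $G_n$ is killed by $z^{m-1}$ in $G$. Choose a linear section $j\colon T\to A/F^{n+1}A$ whose image is killed by $\Lambda$. For $\lambda\in\Lambda$, the functionals $c_i(\tau)=\lambda(x_ij(\tau))$ on $T$ form the cocycle of the pushout of
\[
0\to G_n\to A/F^{n+1}A\to T\to0
\]
along the module map $\lambda\colon G_n\to\C$. So they are killed by $\varphi$, computed with the trivial module $\C$ as coefficients.

Let $s\in\cX$ be homogeneous with $x_is\in\cX_\ell$ for all $i$. Define $h_i\in B(\cX)$ by
\[
h_i(\tau)=c_i(\tau)\,\sigma^{n-k-w_i}s\qquad(\tau\in\widetilde T_k).
\]
This makes sense because $c_i(\tau)=0$ when the exponent is negative. For $x_i=z$, we even have $c_i(\tau)=0$ when the exponent is less than $\ell$. In $\varphi((h_i))$, the terms $rh_ir'$ with $r$ the empty word add up to zero, by the cocycle condition. Every other term takes values in $\sigma^\ell\cX_\ell=0$. Hence $(h_i)\in Z(\cX)$. Its degree is $\deg s-n$.

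We obtain a map $\Lambda\otimes\Sigma\to\overline Z\cap B(\Sigma)^d$, with image $\Xi$ say. Consider the restriction of the $i$th component to $\widetilde T_{n-w_i}$, for all $i$ with $w_i>0$. This is injective on $\Lambda\otimes\Sigma$, because $G_n=\sum x_iG_{n-w_i}$ and $\Lambda$ kills $zG_{n-a}$. It vanishes on $\iota B(\Sigma)$, because $\widetilde T_n=0$. Thus $|\Xi|=t^{-n}r_n|\Sigma|$ and $\Xi\cap\iota B(\Sigma)=0$. Applying \eqref{eq:hom} to $(\cX/\cX_\ell)/\Sigma$, we see that $\Xi\cap\iota B(\cX/\cX_\ell)$ has series at most $|\cX|$. Now \eqref{eq:Zbar} and \eqref{eq:hom} give
\[
t^{-n}r_n|\Sigma|\le\varepsilon e+2|\cX|,\qquad \varepsilon=\sum_{k<n}\dim G_k\,t^{-k}.
\]
Multiply by $t^{2n}$ and sum over $n\ge1$. This yields
\[
\Bigl(\sum_{n\ge1}r_nt^n\Bigr)|\Sigma|\le\frac{H}{1-t^2}\Bigl(e+\frac2{1-t}\Bigr).
\]
Since $1\le pH$ and $p=O((1-t)^3)$, the right side is $O((1-t)H^2)$. The first factor on the left, divided by $H$, has a positive limit. Hence $\delta(\Sigma)=0$.
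\end{proof}

\begin{proposition}\label{prop:exact}
Let $f$ be critical, and suppose that $A$ does not have exponential growth. The following hold in $G$, up to density zero.
\begin{enumerate}
\item In the free case, the image of the Hessian of $g_0$ on $G^d$ is the kernel of $(x_1,\ldots,x_d)\colon G^d\to G$. In particular, the Hessian has rank $d-1$.
\item In the relative case, assume that $z^{m-1}G\ne0$. Then
\[
\ker z\cap\ker\xi=0,\qquad \ker\eta=\xi\ker z,\qquad \eta G=\xi^{-1}(zG),
\]
and $\psi$ acts bijectively on $\ker z/z^{m-1}G$ and on $\ker z^{m-1}/zG$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $T=\C$, so that $B(\cY)=\cY$. The quotient $Z(\cX)/Z(\cX_r)$ contains $\iota(\cX/\cX_r)$. Hence $\chi(\cX_r)\le\chi(\cX)+|\soc(\cX/\cX_r)|$. By Lemmas~\ref{lem:euler} and~\ref{lem:socle}, and since $e/H\to0$, we obtain
\begin{equation}\label{eq:Zr}
\delta(Z(\cX_r))\le r+\ell(1-1/m)\qquad(r\ge1).
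\end{equation}
In the free case take $r=1$. The Hessian has rank at least $d-1$, and its image lies in the kernel of $(x_1,\ldots,x_d)$, which has density $d-1$. This proves (1).

In the relative case $\ker z\cap\ker\xi=0$ by Lemma~\ref{lem:socle}. For $r=\ell$, \eqref{eq:Zr} says that $z^{m-1}$ has rank at least $\ell/m$ on $\cX_\ell$. As $z^m=0$ there, equality holds, and the $2$-periodic complex given by $z$ and $z^{m-1}$ is exact on $\cX_\ell$. The connecting maps in the homology of this complex attached to
\[
0\to\cX_{\ell-1}\to\cX_\ell\xrightarrow{\sigma^{\ell-1}}G\to0,\qquad
0\to G\to\cX_\ell\xrightarrow{\sigma}\cX_{\ell-1}\to0
\]
are therefore bijective. Their composite lifts an element of $G$ along $\sigma^\ell$ and applies $z^m=-\sigma^\ell\partial_zg$. So it is $-\psi$, which proves the last assertion.

Next, \eqref{eq:Zr} for $r=\ell+1$ shows that $Z(\cX_{\ell+1})/Z(\cX_\ell)\subseteq G^2$ has density at most $1$. It therefore equals $\iota G$. Let $\eta h=0$, and choose $\tilde h\in\cX_{\ell+1}$ with $\sigma^\ell\tilde h=h$. Then $\varphi(0,\tilde h)=(h',0)$ with $h'\in G$, and $zh'=0$ because $\pi\varphi=0$. Write $h'=-z^{m-1}h''$ with $h''\in\cX_\ell$. Then $(h'',\tilde h)\in Z(\cX_{\ell+1})$, so $(0,h)\in\iota G$. This means that $h\in\xi\ker z$.

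Finally, the relation $\partial_\xi g_0=0$ gives $\xi\ker z\subseteq\ker\eta$ and $\eta G\subseteq\xi^{-1}(zG)$. Both $\eta G$ and $\xi^{-1}(zG)$ have density $\rk z$, the latter because $G=zG+\xi G$. So they are equal.
\end{proof}

\section{Potentials of cubic growth}\label{sec:cubic}
In this section we show that every member of (P1)--(P6) has $\Jdim A=3$. By Proposition~\ref{prop:GS} it suffices to prove that the growth is at most $3$. For (P1), (P2) and (P3) this follows from Propositions~\ref{prop:known}(1) and~\ref{prop:P3}.

\subsection{Extensions of preprojective algebras}
The next argument follows the pattern of the central extensions in \cite{ER06}.

\begin{proposition}\label{prop:additive}
If $f$ belongs to \textup{(P4)}, or to \textup{(P5)} with $c_0=0$, then $\Jdim A\le3$.
\end{proposition}
\begin{proof}
We use the radical filtration. In (P4), put $y_1=y+\frac3{10}\beta x$ and $y_2=y+\frac35\beta x$. Modulo cyclic words containing $x^2$, we have $y^5+\beta xy^4=\frac13(4y_1^5-y_2^5)$. So $\gr A$ satisfies $(y_1-y_2)^2=0$ and $4y_1^4=y_2^4$. The element $y_1^4$ is central, and the quotient by it has growth at most $2$ by Proposition~\ref{prop:known}(3).

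In the second case $f=\frac13x^3+\frac14y^4+h$ with $h=c_1u^2v+O(8)$ and $c_1\ne0$. In $A$ we have $\partial_xh=-x^2$, so $[x,\partial_xh]=0$. Modulo cyclic words containing $x^2$ or $y^3$, we have $(x+y)^7=7u^2v$. So $\gr A$ satisfies $x^2=y^3=[x,(x+y)^6]=0$. The element $(x+y)^6$ is central, and we conclude as before.
\end{proof}

\subsection{The family (P5)}
Let $f$ have shape (P5), and put $q=c_0v+c_1u^2$ and $s=c_1(uv+vu)+c_2u^3$. The leading algebra $M$ has the relations
\begin{equation}\label{eq:P5}
x^2=0,\qquad y^3+qu+yqx+sx=0,
\end{equation}
and $\eta=y^2+qx$, $\psi=y^2q+ys$.

\begin{lemma}\label{lem:P5}
Let $W$ be the kernel of $x$ on an $M$-module. Then $u,v,\psi$ preserve $W$, and on $W$ we have
\begin{gather*}
y^3=-qu,\qquad vq+us=qv+su=0,\qquad y^2qu=yqv+sv,\\
u\psi=vs,\qquad \psi u=sv,\qquad v\psi=-uquq,\qquad \psi v=-ququ .
\end{gather*}
\end{lemma}
\begin{proof}
Applying \eqref{eq:P5} to $W$ gives the first identity. In particular $xy^3W=0$. Applying it to $y^2W$ gives the third. Since $\psi$ commutes with $x$, we have $vq+us=x\psi=0$ on $W$, and $vq+us=qv+su$ identically. The second line follows by substituting $\psi=y^2q+ys$ and using the first.
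\end{proof}

\begin{proposition}\label{prop:P5}
If $f$ belongs to \textup{(P5)} and $c_0\ne0$, then $M$ has growth at most $3$.
\end{proposition}
\begin{proof}
Rescale $x$ so that $c_0=1$, and put $c=c_1$ and $\beta=c_2-2c^2$. Apply Lemma~\ref{lem:P5} to $N=M/Mx$. Let $S$ be the graded algebra of operators on $W$ generated by $u,v,\psi$, of degrees $1,2,4$. Then $N=\sum_{i\le2}y^iS\cdot1$, and $Mx$ is a quotient of $N$. So it suffices to bound the growth of $S$. In $S$ we have
\begin{equation}\label{eq:q}
v=q-cu^2,\qquad s=c(uq+qu)+\beta u^3,\qquad q^2+c\,uqu+\beta u^4=0 .
\end{equation}

Suppose first that $c\ne0$, and put $\Theta=u^2q+uqu+qu^2$. Taking the commutator of the last relation with $q$ gives $c[q,uqu]=-\beta[q,u^4]$. Using this, \eqref{eq:q} and Lemma~\ref{lem:P5}, we find
\begin{align*}
[u,\psi]&=-(\beta+c^2)[u^3,q],&[u,\Theta]&=[u^3,q],\\
[v,\psi]&=-(\beta/c)[q,u^4],&[v,\Theta]&=(c-\beta/c)[q,u^4].
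\end{align*}
Hence $\Psi=\psi+(\beta+c^2)\Theta+ku^4$ is central for $k=(\beta+\beta^2-c^4)/c$. Expanding $u\psi=vs$ gives
\[
u\Psi=c\,quq+\beta(qu^3+uqu^2+u^2qu+u^3q)+\gamma u^5,\qquad \gamma:=k-2\beta c .
\]
Thus $S/(\Psi)$ is a quotient of $M(c,\beta,\gamma)$, with generators $(q,u)$. Condition $(\ast)$ holds, since $\beta=0$ gives $\gamma=-c^3$, and $\beta=-c^2$ gives $\gamma=2c^3-c$.

The quotient also satisfies the relation $v\Psi=0$, that is, $-uquq+v((\beta+c^2)\Theta+ku^4)=0$. The class of the left side in the module $L$ of Proposition~\ref{prop:P3} is
\[
(\beta+c^2)\,qu^2q-u\bigl(quq+c(\beta+c^2)u^3q\bigr).
\]
This is nonzero if $\beta\ne-c^2$. It is also nonzero if $\beta=-c^2$, since $quq$ then spans $L_5$. So $S/(\Psi)$ is a proper quotient and has growth at most $2$. Hence $S$ has growth at most $3$.

Suppose now that $c=0$, so that $\beta\ne0$. Then $q^2=-\beta u^4$ is central. Put $t_0=qu^2$, $t_1=uqu$, $t_2=u^2q$ and $t_3=\psi$, with indices modulo $4$. Write $\sim$ for equality up to a nonzero scalar. Lemma~\ref{lem:P5} gives
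\[
ut_i\sim t_{i+1}u,\qquad qt_i\sim t_{i+2}q,\qquad t_0t_2\sim u^8\sim t_1t_3 .
\]
It follows that $t_it_j\sim t_jt_i$. The subalgebra $S_0$ generated by $u^4$ and the $t_i$ is therefore spanned by the monomials $u^{4k}t_i^jt_{i+1}^l$, and has growth at most $3$. Any word in $u,q$ of degree at least $6$ contains $u^4$, $q^2$ or some $t_i$. These subwords, and $\psi$, can be moved to the left. So $S$ is a finitely generated $S_0$-module.
\end{proof}

\subsection{The family (P6)}
Let $f$ have shape (P6). In the leading algebra $M$, an automorphism of $\C[y]/(y^3)$ brings $\kappa$ to the form $\frac13u^3+\lambda uv^2+\frac\mu3v^3$. The form is a cube exactly when $\lambda=\mu=0$. Put
\[
U=yx,\qquad V=y^2x,\qquad \Phi=U^2+\lambda V^2,\qquad \Phi'=\lambda(UV+VU)+\mu V^2 .
\]
Then $M$ has the relations $y^3=0$ and $x^2=-\Phi y-\Phi'y^2$. We have $\eta=x$ and $\psi=x\Phi+U\Phi'+x\Phi'y$. When treating this shape we write $a=V$ and $b=VU$.

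\begin{lemma}\label{lem:P6}
Let $W$ be the kernel of $y$ on an $M$-module. Then $a,b,\psi$ preserve $W$, and on $W$ we have $x^2=0$ and
\begin{gather*}
U^3=-\lambda(UV^2+VUV+V^2U)-\mu V^3,\\
VU^2=-\lambda a^3,\qquad VU^3=-\lambda(a^2b+aba+ba^2)-\mu a^4,\\
a\psi=\lambda b^2+\mu ba^2-\lambda^2a^4,\qquad \psi a=\lambda b^2+\mu a^2b-\lambda^2a^4,\\
b\psi+ab^2=\psi b+b^2a=-\lambda^2(a^3b+a^2ba+aba^2+ba^3)-2\lambda\mu a^5,\\
b^3=VU^3\Phi'+\lambda a^3\psi .
\end{gather*}
Every $VU^k$ acts on $W$ as a polynomial in $a$ and $b$.
\end{lemma}
\begin{proof}
In $M$ we have $yU=V$, $yV=0$, $y^2x^2=0$ and $yx^2=-VUy-\lambda V^2y^2$. Since $\psi$ commutes with $y$, we have $y\psi=0$ on $W$. This is the first line. Multiplying it by $y$ and by $V$ gives the second line, and induction on $k$ gives the last sentence.

On $W$ we have $U\psi=yx^2\Phi+U^2\Phi'=-b^2+U^2\Phi'$. Multiplying by $y$, $V$ and $VU$ gives $a\psi=VU\Phi'$, $b\psi=-ab^2+VU^2\Phi'$, and the formula for $b^3$. Similarly, $\psi a=y^2\psi x=V\Phi'U$ and $\psi b=y^2\psi xU=-b^2a+V\Phi'U^2$ on $W$. It remains to substitute the second line.
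\end{proof}

\begin{proposition}\label{prop:P6}
If $f$ belongs to \textup{(P6)}, then $M$ has growth at most $3$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:P6} to $N=M/My$. Let $S$ be the graded algebra of operators on $W$ generated by $a,b,\psi$, of degrees $1,2,3$. Rewriting $x^2$ increases the number of letters $y$, so $N$ is spanned by words not containing $x^2$. By the lemma, $N=\sum_{i\le1,\,k\le2}x^iU^kS\cdot1$. Each $My^i/My^{i+1}$ is a quotient of $N$. So it suffices to bound the growth of $S$. Comparing $(a\psi)a$ with $a(\psi a)$ gives
\begin{equation}\label{eq:ab}
\lambda[b^2,a]+\mu[b,a^3]=0 .
\end{equation}

Suppose first that $\lambda\ne0$, and put $\nu=\mu/\lambda$. We have $[a,\psi]=\mu[b,a^2]$ and $[b,\psi]=[b^2,a]$. By \eqref{eq:ab}, the element
\[
\Psi=\psi+\mu(ab+ba)+\nu(1+\mu)a^3
\]
is central. Take $(b+\nu a^2,a)$ in place of the generators $(x,y)$ of $M(\alpha,\beta,\gamma)$, where
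\[
\alpha=\nu,\qquad \beta=\frac\nu\lambda-\nu^2-\lambda,\qquad
\gamma=2\nu^3-\frac{4\nu^2}\lambda+3\nu\lambda+\frac\nu{\lambda^2}-1 .
\]
Then $a\Psi=\lambda\rho_1$. After eliminating $b^2$ by means of $\rho_1$, the element $b\Psi$ becomes $\lambda\rho_2$. So $S/(\Psi)$ is a quotient of $M(\alpha,\beta,\gamma)$. Condition $(\ast)$ holds: if $\beta=0$, then $\nu\ne0$ and $\gamma=-\nu^3$; if $\beta=-\alpha^2$, then $\nu=\lambda^2$ and $\gamma=2\nu^3-\lambda^3$.

The last identity of Lemma~\ref{lem:P6} is a relation of degree six between $a$ and $b$. Up to words ending in $a$, it reads $b^3+\lambda^2(abab+ba^2b)+\lambda\mu a^4b=0$. In $L$ we have $b^2=-\nu a^2b$ and $\nu\,bab+(\nu/\lambda-\lambda)a^3b=0$, and the class of this relation is
\[
(\lambda^2-\nu)\,ba^2b+a(\lambda^2bab+\lambda\mu a^3b).
\]
This is nonzero if $\nu\ne\lambda^2$. If $\nu=\lambda^2$, then $bab=0$ in $L$ and $\mu\ne0$, so it is again nonzero. Hence $S/(\Psi)$ has growth at most $2$, and $S$ has growth at most $3$.

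Suppose now that $\lambda=0$, so that $\mu\ne0$. Then $a^3$ is central and $b^3=-\mu^2a^6$. Put $t_0=ba$, $t_1=ab$ and $t_2=\psi$, with indices modulo $3$. Lemma~\ref{lem:P6} gives
\[
at_i\sim t_{i+1}a,\qquad bt_i\sim t_{i-1}b,\qquad t_0t_1t_2\sim a^9 .
\]
So $t_it_j\sim t_jt_i$, and the subalgebra generated by $a^3$ and the $t_i$ has growth at most $3$. Only finitely many words in $a,b$ avoid $ab$, $ba$, $a^3$ and $b^3$. Hence $S$ is a finitely generated module over this subalgebra.
\end{proof}

\section{Potentials of exponential growth}\label{sec:exp}
We now show that a potential of shape (P$i$) which fails the listed condition has exponential growth. In each case we assume the contrary and contradict Proposition~\ref{prop:exact}. All statements about subspaces of $G$ are meant up to density zero. We often use that $\theta^n=0$ on a space $N$ implies $\rk\theta^{n-1}\le\delta(N)/n$.

\subsection{The free case}
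\begin{proposition}\label{prop:exp12}
Let $f$ have shape \textup{(P1)} or \textup{(P2)}, with degenerate leading form. Then $A$ has exponential growth.
\end{proposition}
\begin{proof}
For (P1), suppose that $w(e,-,-)=l\otimes l'$ for some $e\ne0$ and linear forms $l,l'$. Cyclic invariance gives $l(e)l'=l'(e)l$. So in suitable coordinates $f_3$ is either $\lambda z^3+h(x,y)$ or $zll'+h(x,y)$, with $l,l'$ linear in $x,y$. By Lemma~\ref{lem:semi} we may take $\lambda,l,l',h$ general. In the first case we may assume $f_3=x^3+y^3+z^3$. Then $x^2=y^2=z^2=0$ in $G$, and the Hessian has rank at most $3/2<2$. In the second case a linear change gives $f_3=xyz+\lambda_1x^3+\lambda_2y^3$. For the weights $(4,4,3)$ the potential is critical, with $g_0=xyz$. Then $xy=yz=zx=0$ in $G$, and the Hessian has rank $\rk x+\rk y+\rk z\le3/2$.

For (P2), suppose that $w(e,e',-,-)=0$. If $e,e'$ are independent, then $f_4=\lambda_1x^4+\lambda_2y^4$ in suitable coordinates, and the Hessian has rank at most $2/3<1$. Otherwise, in suitable coordinates no cyclic word of $f_4$ contains $y^2$. Thus $f_4$ is a combination of $x^4$, $x^3y$ and $xyxy$. By Lemma~\ref{lem:semi} and a linear change, we may assume $f_4=xyxy+\lambda x^4$. For the weights $(4,3)$ the potential is critical, with $g_0=xyxy$. The operator $\theta=\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$ on $G^2$ has $\theta^3=0$. So the Hessian has rank $\rk xy+\rk yx=\rk\theta^2\le2/3$.
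\end{proof}

\begin{proposition}\label{prop:exp3}
Let $f$ have shape \textup{(P3)}, and suppose that $(\ast)$ fails. Then $A$ has exponential growth.
\end{proposition}
\begin{proof}
If $\alpha=\beta=0$, the Hessian has rank at most $1/2+1/5<1$. If $\alpha\ne0$ and $\beta=\gamma=0$, we use the weights $(7,3)$. Then $g_0$ is a multiple of $xyxy$, and the preceding proof applies.

In the remaining case, rescale $y$ so that $(\alpha,\beta,\gamma)=(1,-1,2)$. Put $Y=y^2-x$ and $Z=y^3-xy-yx=Yy-yx$. Then $Yx+yZ=-\rho_1$ and $YZ=\rho_2+\rho_1y$. In $G$ we also have $ZY=0$, $xY=-Zy$ and $x^2=yYy$. In terms of the generators $Y,y$, Proposition~\ref{prop:exact}(1) says that
\begin{equation}\label{eq:pent}
Yh+yh'=0\quad\Longleftrightarrow\quad (h,h')=(Zk+xk',Zk')\text{ for some }k,k'.
\end{equation}
Thus $y^{-1}(YG)=ZG$. Since $G=YG+yG$, it follows that $\rk Y=\rk Z$. If $Zk'=0$, then $yxk'\in YG$, so $xk'\in ZG$. By \eqref{eq:pent} this gives $\ker Y=ZG$. Hence $\rk Y=\rk Z=1/2$ and $\ker Z=YG$.

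Now $xYG=ZyG=ZG$, so $x$ maps $YG$ bijectively onto $ZG$. In particular $x^{-1}(ZG)=YG\oplus\ker x$. We have $\ker y\subseteq ZG$, and $yZk=-Yxk$ vanishes exactly when $xk\in ZG$. Therefore $Z$ maps $\ker x$ bijectively onto $\ker y$. As $Z=Yy$ on $\ker x$, we get $\ker y\subseteq YG$. Let $r$ be the common density of $\ker x$ and $\ker y$. Then
\[
1-2r\le\rk x^2=\rk yYy\le\tfrac12-r .
\]
So $r=1/2$ and $\ker y=YG=ZG$. This forces $x^2=0$, although $x$ maps $YG$ bijectively onto itself, a contradiction.
\end{proof}

\subsection{The relative case}
\begin{proposition}\label{prop:exp45}
Let $f$ have shape \textup{(P4)} with $\beta=0$, or shape \textup{(P5)} with $c_1=c_0c_2=0$. Then $A$ has exponential growth.
\end{proposition}
\begin{proof}
Put $X=xG$ and $W=\ker x$. From $G=X+yG$ and the relations, we get $G=\sum_{i\le3}y^iX$ for (P4) and $G=X+yX+y^2X$ for (P5). So $X\ne0$, and Proposition~\ref{prop:exact}(2) applies. In particular $W=X+\psi W$ and $\delta(\ker\eta)=\delta(W)$.

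For (P4) we have $\psi=0$, so $W=X$ has density $1/2$. But $\eta=5y^3$ and $y^4=0$, so $\delta(\ker\eta)\ge3/4$. This is a contradiction.

For (P5) we use Lemma~\ref{lem:P5} and the equality $X=uX+vX$. Suppose first that $c_0=0$. Then $q=0$, $s=c_2u^3$, $\eta=y^2$ and $\psi=ys$. Since $su=sv=0$ on $W$, we have $sX=0$, and \eqref{eq:P5} gives $y^3=0$. Hence $\delta(W)\ge2/3$ and $\delta(X)\le1/3$. As $W=X+\psi W\subseteq X+yX$, it follows that $W=X+yX$. Thus $uX=0$, so $sW=0$ and $W=X$, a contradiction.

Suppose now that $c_0\ne0$ and $c_2=0$, and rescale $x$ so that $c_0=1$. Then $q=v$, $s=0$ and $\psi=y^2v$. On $W$ we have $y^3=-vu$ and $v^2=\psi u=0$, so $\psi X=0$. Since $\eta x=y^2x$ and $\eta y=-yvx$, we obtain
\begin{equation}\label{eq:cusp}
y^{-1}(X)=\eta G=y^2X+yvX\subseteq yG,\qquad X\cap yG=y\eta G\subseteq vX .
\end{equation}
Let $uh+vh'=0$ with $h,h'\in X$. Then $yh+y^2h'\in W\subseteq X+y^2X$. So $h\in y^{-1}(X)+yX$, and $h\in vX$ by \eqref{eq:cusp}. Thus $X\cap u^{-1}(vX)\subseteq vX$. The two sides have the same density because $X=uX+vX$. Hence $uvX\subseteq vX$.

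Now $\psi yX=0$ and $\psi y^2X=y^2uvuX\subseteq y^2vX=0$. So $\psi=0$ and $W=X$. Let $h\in vX$. Then $\eta h=y^2h=0$, so $h=yh'$ with $h'\in X$. By \eqref{eq:cusp} we have $h'\in vX$, and therefore $yh=y^2h'=0$. As $\ker x\cap\ker y=0$, this gives $vX=0$. But then $y^{-1}(X)=y^2X$ is killed by both $x$ and $y$, so it is zero. Its density is $\delta(X)>0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:exp6}
Let $f$ have shape \textup{(P6)} with $\kappa$ a cube. Then $A$ has exponential growth.
\end{proposition}
\begin{proof}
Write $\kappa=\frac13(xy')^3$ with $y'=k_1y+k_2y^2$ and $k_1\ne0$. Replacing $y$ by $y'$ in $G$ preserves the kernels and images of the powers of $y$, and it changes $\psi$ by the unit $k_1+2k_2y$. So we may use Lemma~\ref{lem:P6} with $\lambda=\mu=0$. Thus $x^2=-U^2y$ and $\psi=xU^2$ in $G$, and computing $x^3$ in two ways gives $U^3=\psi y$. Put $W=\ker y$ and $X=y^2G$. On $W$ we have $x^2=U^3=b^3=0$ and $\psi b=-b^2a$.

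Since $x^2G\subseteq yG$, we have $G=yG+xyG$, and so $yG=X+UyG$. Iterating, and using $U^3yG=\psi X\subseteq X$, we get
\[
yG=X+UX+U^2X .
\]
In particular $r:=\delta(X)>0$, and Proposition~\ref{prop:exact}(2) applies. It gives $x^{-1}(yG)=xG$, and hence $\rk x=\rk y$.

The displayed equality shows that $\psi X=U^3yG=0$. As $\psi U=xU^3$, it follows that $\psi yG=0$. Since $\psi$ is injective on $W/X$, we get $W\cap yG=X$. The same equality gives $X=aX+bX$, so $b^2X=0$. Put $r'=\delta(bX)$; then $r'\le r/2$. The space $xG\cap yG=x^2G=U^2X$ is killed by $x$. So $y$ maps it bijectively onto $bX$, and its density is $r'$.

We claim that $a$ is bijective on $X$. Let $h\in X$ with $ah=0$. Then $xh\in\ker y^2$ and $\psi xh=0$, so $xh\in yG$. Therefore $h\in xG\cap yG\cap W=0$, which proves the claim.

Put $P=a^{-1}b$ on $X$. Then $Q=U^2-UP$ maps $X$ into $W\cap yG=X$. So $yG=X\oplus UX$, of density $2r$. From $0=U^3=U(P^2+Q)+QP$ on $X$ we deduce $P^3=0$. From $G=xG+yG$ we deduce $1=4r-r'$, and hence $\delta(W/X)=1-3r=r-r'$.

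Finally, $G=yG+xX+xUX$, and on $X$ we have $\psi x=0$ and $\psi xU=-xUba$. So $\psi^2G=xU(ba)bX$. As $\psi$ is bijective on $W/X$,
\[
r'\le r-r'\le\rk\psi^2\le\delta(babX)\le r' .
\]
Equality holds throughout. Hence the kernel of $b$ on $X$ is $bX$, and $abX\cap bX=0$. This says that the kernel and the image of $P$ meet trivially. As $P$ is nilpotent, $P=0$. Then $r=2r'=0$, a contradiction.
\end{proof}

\section{Growth in the remaining cases}\label{sec:rest}
\subsection{Potentials of at most linear growth}
\begin{proposition}\label{prop:small}
Let $f$ be a potential in $x,y$ satisfying one of the following conditions. Then $\Jdim\Jac f\le1$.
\begin{enumerate}
\item The form $f_3$ is neither zero nor a cube.
\item We have $f=\frac13x^3+h$, where $h\in O(4)$ involves neither $y^4$ nor a cyclic word containing $x^2$, and $h$ involves either $xy^3$, or both $y^5$ and $xyxy$.
\item We have $f=\frac13x^3+\frac14y^4+h$, where $h$ is $\lambda u^2+O(5)$, $\lambda uv+O(6)$, or $\lambda u^3+\mu v^2+O(7)$, with $\lambda,\mu\ne0$.
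\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume that $f_3$ is $x^3+y^3$ or $xy^2$. Then $\gr A$ satisfies $x^2=y^2=0$ or $y^2=xy+yx=0$.

(2) If $xy^3$ occurs, use the weights $(3,2)$ and Proposition~\ref{prop:known}(4). Otherwise use the weights $(2,1)$. After rescaling, $\gr A$ satisfies $y^4=0$ and $yxy=-x^2$. Then $x^3=-xyxy=-yxyx$ is central, and successively
\[
y^3x^2=0,\qquad x^2y^2x^2=0,\qquad x^6y^2=0,\qquad x^8y=0,\qquad x^{10}=0 .
\]
Modulo the nilpotent central element $x^3$, the algebra is spanned by words avoiding $yxy$, $x^3$, $y^4$, $y^3x^2$ and $x^2y^2x^2$. Apart from ends of bounded length, such a word is a power of $x^2y$.

(3) Use the weights $(5,4)$ in the first case and $(1,1)$ in the other two, and let $h_0$ be the displayed leading part of $h$. As in Proposition~\ref{prop:additive}, $\gr A$ satisfies $x^2=y^3=0$ and $R:=[x,\partial_xh_0]=0$. It is spanned by powers of $y$ and the elements $y^iwxy^j$, where $w$ is a word in $u,v$. The elements $w\in\C\langle u,v\rangle$ with $wx=0$ form a two-sided ideal, and it suffices to bound the growth of the quotient. By $Rx=0$ and $xy^2Ryx=0$, this ideal contains, in the three cases,
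\[
u^2,\ vuv;\qquad\qquad uv+vu,\ v^3;\qquad\qquad 3\lambda u^3+2\mu v^2,\ vu^2v .
\]
The first two quotients have growth at most $1$. In the third, $u^3$ is central and $u^8=0$. Modulo $u^3$, it is spanned by words avoiding $u^3$, $v^2$ and $vu^2v$, and there are boundedly many of these of each length.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d=1$ is clear, and $\Jdim A\le1$ implies $\Jdim A\in\{0,1\}$. If $d\ge4$, take all weights equal to $1$ and $D=3$. Then $p(t)=(1-t)(1-(d-1)t+t^2)$ is negative for $t<1$ near $1$. So Proposition~\ref{prop:GS} forces exponential growth.

By Sections~\ref{sec:cubic} and~\ref{sec:exp}, a potential of shape (P$i$) has $\Jdim A=3$ if the listed condition holds, and has exponential growth otherwise. This settles $d=3$, and also $d=2$ with $f_3=0$. By Proposition~\ref{prop:small}(1), it remains to treat $f=\frac13x^3+O(4)$. Substitutions $x\mapsto x-h$ remove, degree by degree, all further cyclic words containing $x^2$. Then $f_4$ is a combination of $y^4$, $xy^3$ and $xyxy$.

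Suppose that $y^4$ does not occur and that Proposition~\ref{prop:small}(2) does not apply. Then $xy^3$ does not occur. If $y^5$ does not occur either, $f$ has shape (P3). Otherwise $f_4=0$, and after rescaling $f_5=y^5+\beta xy^4+\beta'xyxy^2$. The substitution $y\mapsto y+\mu x$ replaces $\beta'$ by $\beta'+2\beta\mu+5\mu^2$. Choose $\mu$ so that this vanishes, and remove the words containing $x^2$ again. Then $f$ has shape (P4).

Suppose that $y^4$ occurs. A substitution $y\mapsto\mu y+\mu'x$, followed by removal of the words containing $x^2$, gives $f=\frac13x^3+\frac14y^4+\lambda u^2+O(5)$. If $\lambda\ne0$, Proposition~\ref{prop:small}(3) applies. Let $\lambda=0$. A term $x^2h$ or $y^3h$ of degree $n\ge5$ is removed by $x\mapsto x-h$ or $y\mapsto y-h$, and all other changes have degree greater than $n$. So we may assume that $f-\frac13x^3-\frac14y^4$ is a series in $u$ and $v$. If it involves $uv$, or both $u^3$ and $v^2$, Proposition~\ref{prop:small}(3) applies. Otherwise $f$ has shape (P5) when $u^3$ is absent, and shape (P6) when $u^3$ is present.
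\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Changes of variables preserve $O(10)$, and the case division above uses no word of degree greater than that of $v^3$, which is $9$. The potential $\frac13x^3+\frac14y^4+u^3$ has exponential growth, and adding $v^3$ gives cubic growth.

(2) We adapt the argument of Stephenson and Zhang \cite{SZ97}. Put $a(n)=\dim A/J^n$, and suppose that $\limsup a(n)^{1/n}>\mu>1$. Choose positive integers $n_1,n_2,\ldots$ with $\sum\mu^{-n_j}\le1/2$. Suppose that elements $h_j\in J^{n_j}$ have been chosen for $j<i$. If $J^{n_i}\subseteq\sum_{j<i}Ah_j$, then $a(n)\le a(n_i)+\sum_{j<i}a(n-n_j)$ for all $n$. By induction $a(n)\le2a(n_i)\mu^n$, which is false. So there is $h_i\in J^{n_i}$ outside $\sum_{j<i}Ah_j$, and $A$ is not left noetherian. The claim now follows from Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{A regular case}\label{app}
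We prove Proposition~\ref{prop:P3}. Assume $(\ast)$, and put $M=M(\alpha,\beta,\gamma)$ and $L=M/My$. Note that $(\alpha,\beta)\ne(0,0)$.

\subsection{Low degrees}
\begin{lemma}\label{lem:low}
We have $L_1=0$, $\dim L_6\le2$, and $\dim L_n\le1$ for all other $n\le7$.
\end{lemma}
\begin{proof}
Let $e\in L_2$ be the class of $x$. The relations give $xe=0$ and $\alpha xye+\beta y^3e=0$. This proves the claim for $n\le6$.

If $\alpha\ne0$, then $L_7$ is spanned by $xy^3e$, $yxy^2e$ and $y^5e$. The relations $\rho_1ye=0$ and $\rho_2e=0$ have coefficient vectors
\[
(-\beta/\alpha,\ \alpha,\ \beta),\qquad(\beta,\ \beta,\ \gamma-\beta^2/\alpha).
\]
These are dependent only if $(\beta,\gamma)$ is $(0,0)$ or $(-\alpha^2,2\alpha^3)$. If $\alpha=0$, then $L_7$ is spanned by $x^2ye$, $yxy^2e$ and $y^2xye$, and the two vectors are $(1,0,0)$ and $(0,\beta,\beta)$.
\end{proof}

If $\dim L_6=2$, choose $0\ne h\in L_6$ with $yh=0$. Otherwise put $h=0$. Let $N=L/Mh$. The module $Mh$ is a quotient of $L$ shifted by six, and $\dim N_n\le1$ for $n\le7$.

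\subsection{All degrees}
\begin{lemma}\label{lem:point}
We have $\dim N_n\le1$ for all $n$.
\end{lemma}
\begin{proof}
Otherwise let $n\ge8$ be minimal with $\dim N_n=2$, so that $N_n=xN_{n-2}\oplus yN_{n-1}$. For $-3\le i\le4$, let $e_i$ span $N_{n-5+i}$; we rescale these vectors freely. Then $e_3,e_4\ne0$. Splitting $\rho_1e_1=0$ and $\rho_2e_0=0$ according to the first letter gives
\begin{gather}
xe_1=0,\qquad(\alpha xy+\beta y^3)e_1=0,\label{eq:A1}\\
(\alpha yx+\beta y^3)e_0=0,\qquad\bigl(\beta(xy^2+yxy+y^2x)+\gamma y^4\bigr)e_0=0.\label{eq:A2}
\end{gather}
In particular $e_3=ye_2$. If $ye_1=0$, then $e_2=xe_0$, and $\rho_1e_0=0$ gives $xe_2=0$. So $e_4=ye_3$, and \eqref{eq:A2} gives $\alpha=\beta=0$. Hence $e_2=ye_1$. Write $xe_0=\lambda e_2$.

Suppose that $e_1=ye_0$. By \eqref{eq:A2} we have $\beta=-\alpha\lambda$, so $\alpha\ne0$. By \eqref{eq:A1} we have $xe_2=\lambda ye_3$, so $ye_3\ne0$. Now $\rho_1e_0=0$ gives $\lambda^2+\beta=0$, and \eqref{eq:A2} gives $2\beta\lambda+\gamma=0$. Thus $\lambda\in\{0,\alpha\}$, and both values contradict $(\ast)$.

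So $ye_0=0$. If $\lambda\ne0$, then \eqref{eq:A2} and $\rho_1e_0=0$ give $\alpha=0$ and $ye_3=xe_2=0$, contrary to $e_4\ne0$. Hence $e_0$ is killed by $x$ and $y$, and $e_1=xe_{-1}$. It follows that
\[
0=\rho_1e_{-2}=\alpha yxye_{-2},\qquad 0=\rho_2e_{-2}=\beta y^2xye_{-2}.
\]
This forces $ye_{-2}=0$, so $e_{-1}=xe_{-3}$. But then $e_1=x^2e_{-3}$ is a multiple of $ye_0=0$, by the relation $\rho_1$. This is a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition~\ref{prop:P3}]
Lemmas~\ref{lem:low} and~\ref{lem:point} give the coefficientwise inequalities
\[
|M|\le\frac{|L|}{1-t},\qquad
|L|\le\frac{|N|}{1-t^6}\le\frac{1+t^2/(1-t)}{1-t^6}=\frac1{(1-t^2)(1-t^3)} .
\]
By Proposition~\ref{prop:GS}, applied to the homogeneous potential, all of them are equalities. This gives the Hilbert series of $M$, and $\dim L_5=1$, $\dim L_6=2$. It also shows that right multiplication by $y$ is injective. The relations are invariant under reversal of words, so left multiplication by $y$ is injective too.

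Consider the complex $0\to M\to M^2\to M^2\to M\to\C\to0$ given by the generators, the Hessian, and the generators. It is exact except possibly at the first copy of $M^2$, and the Hilbert series shows that it is exact there as well. This resolution is self-dual, so $M$ is Artin--Schelter regular of dimension three. It is a domain by Proposition~\ref{prop:known}(2).
\end{proof}

\end{document}
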